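\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\tail}{\operatorname{tail}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{Tight Header Bounds for Failover Routing in Directed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In local failover routing, routers steer a packet around failed links using only precomputed rules, the status of their own links, and some rewritable bits in the packet header. Let $H(n,k)$ be the number of bits needed to tolerate $k$ arc failures in every directed network on $n$ vertices. Recent work left two gaps in the growth of this function. For $k>n$ it was known to lie between $\Omega(n)$ and $O(n\log(2k/n))$, and closing this gap was posed as an open problem by [Harada, Kitamura, Kawashima, Terashima 2026]. For fixed $k\ge 3$ it was known to lie between $\lfloor k/2\rfloor\log n-O(1)$ and $(k-1)\log n+O(1)$.

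We show that $n\log 3+O(\log n)$ bits suffice for \emph{any} number of failures. This solves the open problem and determines $H(n,k)$ up to a constant factor for all $n$ and $k$. We also show that $H(n,k)\le \frac k2\log n+O(k^3\log\log n)$, which is optimal up to the lower-order term for every fixed even $k$. The second bound comes from a version of Edmonds' arborescence theorem that assumes no higher connectivity. For fixed $k$, every rooted digraph has $n^{k/2}\operatorname{polylog} n$ arborescences with the following property: if deleting $k$ arcs leaves some arborescence intact, then it leaves one of these intact. To construct them we eliminate small cuts one size at a time, and show that at each size the cuts can be recognized by comparing the failed arcs two at a time.
\end{abstract}

\section{Introduction}

Recomputing routes after a link fails takes far longer than forwarding a packet. Routers therefore store backup rules that they can apply at once. These rules are local, since a router knows which of its own links have failed but knows nothing about failures elsewhere. The only memory that travels with a packet is its header, so a basic measure of a failover scheme is the number of header bits that routers may rewrite. We study this measure for directed networks, in the model of~\cite{AF24,KKI26,HKKT26}.

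\begin{definition}\label{def:scheme}
Let $G=(V,E)$ be a simple digraph. A \emph{scheme with $b$ header bits} consists of a set of at most $2^b$ headers, an initial header, and a deterministic rule for each vertex $v$. The rule reads the source $s$ and destination $t$ of a packet, its header, the arc on which it arrived, and the set of failed arcs leaving $v$. It returns a new header and a surviving arc leaving $v$.

A set $F\subseteq E$ of failed arcs is \emph{admissible} for $(s,t)$ if every vertex reachable from $s$ in $G-F$ can reach $t$ in $G-F$. The scheme is \emph{$k$-resilient} if it delivers the packet from $s$ to $t$ whenever $F$ is admissible and $|F|\le k$. We write $H(n,k)$ for the least $b$ such that every digraph on $n$ vertices has a $k$-resilient scheme with $b$ header bits.
\end{definition}

Admissibility only rules out dead ends, which a packet in a digraph can enter without warning and never leave. In particular, $G$ is not required to be highly connected. When every vertex does have $k+1$ arc-disjoint paths to $t$, the problem is easy. Edmonds' theorem~\cite{Edm73} gives $k+1$ arc-disjoint arborescences directed towards $t$, and the packet tries them in turn, keeping the index of the current one in its header (see~\cite{CNM17}). The difficulty in Definition~\ref{def:scheme} comes entirely from cuts with at most $k$ arcs.

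Failover routing has a longer history in undirected networks. There, one failure can be tolerated with no header at all, while arbitrarily many cannot~\cite{FGP12}. With rules that read the source, the exact limit is two failures~\cite{DFS23}. In a $(k+1)$-edge-connected graph, three header bits suffice for $k$ failures~\cite{CNM17}. Directed networks need much more memory, because a packet cannot retrace its steps.

\subparagraph*{Known bounds for directed networks.}
Van den Akker and Foerster~\cite{AF24} showed that $\lceil\log(k+1)\rceil\le H(n,k)\le k\lceil\log|E|\rceil$, and later improved the lower bound using covering arrays~\cite{AF26}. For a single failure, one bit suffices; this result of van den Akker et al.\ is presented in~\cite[Section~2.3]{HKKT26}. Kawashima, Kitamura and Izumi~\cite{KKI26} proved that
\begin{equation}\label{eq:kki}
H(n,k)\le\left\lceil\log\binom{2n+k-3}{k}\right\rceil .
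\end{equation}
They also gave lower bounds of $\Omega(k\log(n/k))$ for $3\le k\le 3(n-1)/8$ and of $(n-1)/4$ for larger $k$. Most recently, Harada, Kitamura, Kawashima and Terashima~\cite{HKKT26} improved the upper bound to $\lceil\log\binom{2n+k-4}{k-1}\rceil+1$, and the lower bound to $\lfloor k/2\rfloor\log(n/k)-O(k)$. They determined $H(n,2)$ to within three bits.

Two gaps remain. When $k$ is much larger than $n$, the upper bound grows to $\Theta(n\log n)$ while the lower bound stays at $\Omega(n)$. Harada et al.\ pose this gap as an open problem~\cite[Section~5]{HKKT26}. When $k\ge3$ is fixed, the coefficient of $\log n$ is only known to be between $\lfloor k/2\rfloor$ and $k-1$.

\subsection{Our Results and Techniques}

The general schemes of~\cite{AF24,KKI26,HKKT26} record the failures that the packet has met, apart from possibly the last one. Our schemes record none. They run through a fixed list of guesses, and the work lies in showing that a short list is enough. Table~\ref{tab:results} summarizes the resulting bounds.

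\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Failures & Lower bound & Previous upper bound & This paper\\
\midrule
$k>n$ & $\Omega(n)$ & $O(n\log(2k/n))$ & $n\log 3+O(\log n)$\\
fixed $k\ge3$ & $\lfloor k/2\rfloor\log n-O(1)$ & $(k-1)\log n+O(1)$ & $\frac k2\log n+O(\log\log n)$\\
\bottomrule
\end{tabular}
\caption{Header bits for directed networks. The middle columns are from~\cite{KKI26,HKKT26}.}
\label{tab:results}
\end{table}

\subsubsection{Arbitrarily Many Failures}

Our first result is that the header size stops growing once $k$ reaches $n$.

\begin{theorem}\label{t:linear}
For all $n\ge2$ and all $k$, we have $H(n,k)\le\lceil n\log3+2\log n+1\rceil$.
\end{theorem}

For $k\ge 2n$ this is within a factor $3+o(1)$ of the optimum (Theorem~\ref{t:lower}). Together with the known bounds for $k\le n$, it gives the order of $H(n,k)$ throughout.

\begin{corollary}\label{c:all}
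For $n\ge 8$ and $k\ge2$, let $\kappa=\min\{k,n\}$. Then $H(n,k)=\Theta(\kappa\log(2n/\kappa))$.
\end{corollary}

The proof rests on the observation that a shortest path can be followed given only its vertex \emph{set}, which takes $n$ bits to describe. The packet guesses such sets one after another. This uses the names of the vertices in an essential way: exploring an anonymous digraph of maximum out-degree $\Delta$ requires $\Omega(n\log\Delta)$ bits~\cite{FI04}. The list of guesses is chosen at random, as for universal traversal sequences~\cite{AKL79}, and Appendix~\ref{app:succinct} shows how to generate it from a seed of polynomial length. Routes in this scheme can be exponentially long. We do not know whether $O(n)$ bits are compatible with routes of polynomial length.

\subsubsection{A Bounded Number of Failures}

Our second result shows that, for small $k$, each failure costs only half of $\log n$.

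\begin{theorem}\label{t:half}
For all $n\ge2$ and $k\ge1$,
\[
H(n,k)\le\left\lceil \frac k2\log n+k^3\log\bigl(4\lceil\log n\rceil+4\bigr)\right\rceil .
\]
For fixed $k$, the scheme can be computed in deterministic polynomial time, and its routes have polynomial length.
\end{theorem}

Comparing with the lower bound of~\cite{HKKT26}, we get $H(n,k)=\frac k2\log n+O(\log\log n)$ for every fixed even $k$. We also get $H(n,k)=(\frac12+o(1))\,k\log n$ whenever $k\to\infty$ and $k=o(\sqrt{\log n/\log\log n})$. For fixed odd $k\ge 3$ we improve the upper bound but do not match the lower bound; the leading terms differ by $\frac12\log n$.

\subsubsection{Arborescence Covers}

Theorem~\ref{t:half} follows from a purely combinatorial statement. Fix a root $t$ that every vertex can reach. By an \emph{arborescence} we always mean a spanning tree whose arcs are directed towards $t$.

\begin{definition}
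A set $F\subseteq E$ is \emph{survivable} if every vertex can reach $t$ in $G-F$. A \emph{$k$-cover} is a family $\cT$ of arborescences such that every survivable set of at most $k$ arcs is disjoint from some member of $\cT$.
\end{definition}

\begin{theorem}\label{t:cover}
Let $G$ be a digraph on $n\ge2$ vertices in which every vertex can reach $t$, and let $k\ge1$. Then $G$ has a $k$-cover of size at most $n^{k/2}(4\lceil\log n\rceil+4)^{k^3}$. For fixed $k$, it can be computed in deterministic polynomial time.
\end{theorem}

The exponent $k/2$ is optimal for every even $k$ (Theorem~\ref{t:lower}). A related notion is that of a replacement path covering~\cite{WY13}, which must preserve \emph{shortest} replacement paths with at most $L$ arcs. For fixed $k$, those can require $\Omega(L^k)$ members~\cite{BCCS26}.

To prove Theorem~\ref{t:cover}, we keep a set of candidates for each failed arc and trust all other arcs. If no cut of size at most $k$ consists entirely of candidates, then Edmonds' theorem gives $k+1$ arborescences, one of which survives. We shrink the candidate sets in $k$ rounds, eliminating the cuts of size $\lambda$ in round $\lambda$. Our structure theorem says that each round needs only tests of one kind: does a point determined by one failed arc lie in an interval determined by another? Guessing the outcome of such a test shrinks \emph{two} candidate sets at once, and this is the source of the exponent $k/2$.

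Some ingredients are familiar. Treating cuts in order of size is standard in network design~\cite{WGMV95}, and a hierarchy of extremal separators of increasing size is used in~\cite{DKKN23} for graphs whose small cuts cannot be removed. Farthest minimum cuts are a basic tool for separation problems~\cite{Mar06} and for fault-tolerant reachability~\cite{BCR18}. Duplicating trusted arcs before applying Edmonds' theorem is how the one-bit scheme for $k=1$ works~\cite[Section~2.3]{HKKT26}.

\section{Preliminaries}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. An arc $e$ goes from $\tail(e)$ to $\head(e)$. The rules may read the destination, so we fix $t$ throughout. For $X\subseteq V$, let $\delta^+(X)$ be the set of arcs leaving $X$. A \textbf{cut} is a set $\delta^+(X)$ with $\emptyset\ne X\subseteq V\setminus\{t\}$. Thus a set of arcs is survivable if and only if it contains no cut.

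We use the submodularity of $|\delta^+(\cdot)|$ in directed multigraphs, and the following theorem.

\begin{theorem}[Edmonds~\cite{Edm73}; algorithm in~\cite{Lov76}]\label{t:edmonds}
If every cut of a directed multigraph has at least $\lambda$ arcs, then the multigraph has $\lambda$ arc-disjoint arborescences, and they can be found in polynomial time.
\end{theorem}

Neither of our schemes reads the source or the incoming arc. In both, a router tries outgoing arcs in a prescribed order and uses the first one that works. The schemes are therefore also valid if a router discovers a failure only by trying the arc.

\section{Linear Headers for Any Number of Failures}\label{sec:linear}

\subsection{Overview}

The packet makes a sequence of attempts, each guided by a set of vertices. From any position, at least one set leads it to $t$ (Lemma~\ref{l:attempt}). It is not enough to list all $2^n$ sets once, because a failed attempt leaves the packet somewhere else, where a different set is needed. We show that a slightly longer list works regardless of how the packet is displaced (Lemma~\ref{l:universal}).

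\subsection{Attempts and Universal Sequences}

Identify $V$ with $[n]$. Let $D$ be a digraph on $[n]$, which will be $G-F$. The \textbf{attempt} from a vertex $v$ with a set $P\subseteq[n]$ starts at $v$ with $W=P$, and repeats the following steps.
\begin{enumerate}
\item If the current vertex is $t$, stop and \emph{succeed}.
\item Delete the current vertex from $W$.
\item If the current vertex has an out-neighbor in $W$, move to the smallest one. Otherwise stop and \emph{fail}.
\end{enumerate}
An attempt visits each vertex at most once. Retracing a path from its vertex set is also a device in space-efficient depth-first search~\cite{EHK15}.

\begin{lemma}\label{l:attempt}
If $P$ is the vertex set of a shortest path from $v$ to $t$ in $D$, then the attempt from $v$ with $P$ succeeds.
\end{lemma}
\begin{proof}
Let the path be $v=v_0,v_1,\dots,v_\ell=t$. Suppose that the attempt has visited exactly $v_0,\dots,v_j$, where $j<\ell$. After the deletion, $W=\{v_{j+1},\dots,v_\ell\}$. An arc from $v_j$ to $v_i$ with $i>j+1$ would give a shorter path. So $v_{j+1}$ is the only out-neighbor of $v_j$ in $W$, and the attempt moves there.
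\end{proof}

An \textbf{instance} is a triple $(D,s,t)$, where $D$ is a digraph on $[n]$, $s\neq t$, and every vertex reachable from $s$ can reach $t$. To \emph{run} a sequence $P_1,\dots,P_N$ on an instance, we make the attempt from $s$ with $P_1$, then the attempt with $P_2$ from the vertex where the first one stopped, and so on. The sequence is \textbf{universal} if on every instance some attempt succeeds.

\begin{lemma}\label{l:universal}
For $n\ge2$ and $N=n^22^n$, there is a universal sequence $P_1,\dots,P_N$ with $\sum_{i=1}^N2^{|P_i|}\le 2n^23^n$.
\end{lemma}
\begin{proof}
Choose the sets independently and uniformly at random, and fix an instance. Condition on any values of $P_1,\dots,P_{i-1}$ for which the first $i-1$ attempts fail. These values determine the vertex where attempt $i$ starts. That vertex is reachable from $s$, so it has a path to $t$. By Lemma~\ref{l:attempt}, attempt $i$ succeeds with conditional probability at least $2^{-n}$. Hence all attempts fail with probability at most
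\begin{equation}\label{eq:fail}
(1-2^{-n})^N\le e^{-n^2}.
\end{equation}
There are at most $2^{n(n-1)}\cdot n(n-1)\le2^{n^2}$ instances. The sequence therefore fails to be universal with probability at most $(2/e)^{n^2}<0.3$.

The expectation of $2^{|P_i|}$ is $(3/2)^n$, so the sum in the lemma has expectation $n^23^n$. By Markov's inequality, it exceeds $2n^23^n$ with probability at most $1/2$. With positive probability neither bad event occurs.
\end{proof}

\subsection{Proof of Theorem~\ref{t:linear} and Corollary~\ref{c:all}}

Fix a sequence from Lemma~\ref{l:universal}. The headers are the pairs $(i,W)$ with $i\in[N]$ and $W\subseteq P_i$, and the initial header is $(1,P_1)$. A router $v\ne t$ applies the following rule.
\begin{enumerate}
\item Delete $v$ from $W$.
\item While no surviving arc goes from $v$ into $W$, increase $i$ by one and set $W=P_i\setminus\{v\}$.
\item Forward the packet to the smallest $w\in W$ such that $(v,w)$ is a surviving arc.
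\end{enumerate}
This rule runs the sequence on $(G-F,s,t)$. If $F$ is admissible, then this triple is an instance, so the packet reaches $t$ before $i$ exceeds $N$. There are $\sum_i2^{|P_i|}\le2n^23^n$ headers, which proves Theorem~\ref{t:linear}.

\subparagraph*{Proof of Corollary~\ref{c:all}.}
For $k\le n$, bound~\eqref{eq:kki} is at most $\lceil k\log(3en/k)\rceil$. For $k>n$, Theorem~\ref{t:linear} gives $O(n)$. For the lower bound, first let $k\le(n-2)/3$. Then the number $\ell$ in Theorem~\ref{t:lower}(a) is at least $2$ and is $\Theta(n/k)$, so $H(n,k)=\Omega(k\log(2n/k))$. For larger $k$ we get $H(n,k)=\Omega(n)$, because $H$ is nondecreasing in $k$. This suffices, since $\kappa\log(2n/\kappa)=O(n)$. \qed

\section{Half a Logarithm per Failure}\label{sec:half}

In this section we prove Theorem~\ref{t:cover} and deduce Theorem~\ref{t:half}. Until the final proof, we assume that every vertex of $G$ can reach $t$, so no cut is empty.

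\subsection{Safe Sets and Boxes}

\begin{definition}
A set $U\subseteq E$ is \emph{$\lambda$-safe} if it contains no cut with at most $\lambda$ arcs.
\end{definition}

Every set is $0$-safe, and subsets of a $\lambda$-safe set are $\lambda$-safe. We think of $U$ as the arcs that might have failed.

\begin{lemma}\label{l:trees}
Let $\lambda\ge1$, and let $U$ be $(\lambda-1)$-safe. Then there are arborescences $T_1,\dots,T_\lambda$ such that each arc of $U$ lies in at most one of them.
\end{lemma}
\begin{proof}
Let $G_U$ be obtained from $G$ by replacing every arc outside $U$ with $\lambda+1$ parallel copies. A cut contained in $U$ has at least $\lambda$ arcs, and any other cut has at least $\lambda+1$ arcs in $G_U$. Apply Theorem~\ref{t:edmonds} to $G_U$, and map the copies back to their original arcs.
\end{proof}

We represent a nonempty set of at most $k$ failed arcs by a tuple $(f_1,\dots,f_k)\in E^k$, allowing repetitions. A tuple is survivable if its set of entries is.

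\begin{definition}
A \emph{box} is a product $\bA=A_1\times\dots\times A_k$ of nonempty subsets of $E$, which may overlap. Its \emph{support} is $U(\bA)=A_1\cup\dots\cup A_k$, and it is \emph{$\lambda$-safe} if its support is. Its \emph{weight} is
\[
w(\bA)=\prod_{i=1}^k\sqrt{\min\{|A_i|,n\}}.
\]
\end{definition}

Every box has weight between $1$ and $n^{k/2}$. Our goal is to cover the survivable tuples by $k$-safe boxes of small total weight, and hence by few boxes. Lemma~\ref{l:trees} then handles each box with $k+1$ arborescences.

\subsection{Structure Theorem}\label{sec:structure}

Fix $\lambda\ge1$, a $(\lambda-1)$-safe set $U$, and arborescences $T_1,\dots,T_\lambda$ from Lemma~\ref{l:trees}. We describe the cuts that keep $U$ from being $\lambda$-safe.

A nonempty set $X\subseteq V\setminus\{t\}$ is \textbf{tight} if $\delta^+(X)\subseteq U$ and $|\delta^+(X)|=\lambda$. An arc is \textbf{critical} if it leaves some tight set.

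\begin{lemma}\label{l:tight}
\begin{enumerate}[(a)]
\item If two tight sets intersect, then their union and their intersection are tight.
\item If $X$ is tight, then $\delta^+(X)$ consists of exactly one arc from each of $T_1,\dots,T_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c(X)$ be the number of arcs leaving $X$ in the multigraph $G_U$ from Lemma~\ref{l:trees}. For nonempty $X\subseteq V\setminus\{t\}$ we have $c(X)\ge\lambda$, with equality exactly when $X$ is tight. If $X$ and $Y$ are intersecting tight sets, then submodularity gives
\[
2\lambda=c(X)+c(Y)\ge c(X\cap Y)+c(X\cup Y)\ge2\lambda,
\]
which proves (a). For (b), each $T_j$ has an arc leaving $X$. These arcs lie in $U$, so no two trees share one, and only $\lambda$ arcs leave $X$.
\end{proof}

By part (b), a critical arc $e$ lies in exactly one $T_j$. We call $j$ the \textbf{color} of $e$. Let $M(e)$ be the union of all tight sets that $e$ leaves. These sets all contain $\tail(e)$ and all avoid $\head(e)$. By part (a), $M(e)$ is itself a tight set that $e$ leaves.

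\begin{theorem}[Structure Theorem]\label{t:structure}
\leavevmode
\begin{enumerate}[(1)]
\item Let $e_1,\dots,e_\lambda$ be critical arcs, where $e_j$ has color $j$. Then $\{e_1,\dots,e_\lambda\}$ is a cut if and only if $\tail(e_j)\in M(e_l)$ for all $j\ne l$.
\item For each color $j$ there is a bijection $\pi_j:V\to\{0,\dots,n-1\}$ such that $\pi_j(M(e))$ is an interval of integers for every critical arc $e$ of color $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (1). Suppose that $\{e_1,\dots,e_\lambda\}$ is the cut $\delta^+(X)$. Critical arcs lie in $U$, so $X$ is tight. Hence $X\subseteq M(e_l)$ for every $l$, and $X$ contains all the tails.

Conversely, suppose that the stated condition holds, and let $X=\bigcap_lM(e_l)$. We also have $\tail(e_l)\in M(e_l)$, so $X$ contains every tail. By Lemma~\ref{l:tight}(a), $X$ is tight. Since $\head(e_l)\notin M(e_l)$, each $e_l$ leaves $X$. Only $\lambda$ arcs leave $X$, so $\delta^+(X)=\{e_1,\dots,e_\lambda\}$.

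For (2), we show that the sets $M(e)$ of color $j$ form a laminar family. Let $e$ and $e'$ have color $j$, and suppose that $M(e)$ and $M(e')$ intersect. Then $Z=M(e)\cup M(e')$ is tight. The arc of $T_j$ that leaves $Z$ also leaves $M(e)$ or $M(e')$, so by Lemma~\ref{l:tight}(b) it is $e$ or $e'$. Say it is $e$. Then $Z$ is a tight set that $e$ leaves, so $Z\subseteq M(e)$, and therefore $M(e')\subseteq M(e)$.

The members of a laminar family on $V$, together with $V$ and the singletons, form a rooted tree under inclusion. Numbering its leaves in depth-first order makes every member an interval.
\end{proof}

Thus, whether $\lambda$ critical arcs of distinct colors form a cut is decided by point-in-interval tests, each involving two of the arcs. The next lemma uses the usual dyadic decomposition of intervals to bound the cost of one test. From now on, let
\[
L=\lceil\log n\rceil\qquad\text{and}\qquad\gamma=2L+2 .
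\]

\begin{lemma}\label{l:rect}
Let $A$ and $B$ be finite sets. Suppose that each $a\in A$ has an interval $I_a\subseteq\{0,\dots,n-1\}$ and each $b\in B$ has a point $p_b\in\{0,\dots,n-1\}$. Then $A\times B$ can be partitioned into rectangles $A_r\times B_r$, on each of which the truth value of ``$p_b\in I_a$'' is constant, such that
\[
\sum_r\sqrt{|A_r|\,|B_r|}\le\gamma\sqrt{|A|\,|B|}.
\]
\end{lemma}
\begin{proof}
Consider the complete binary tree of dyadic subintervals of $\{0,\dots,2^L-1\}$, which has $L+1$ levels. Call a dyadic interval \emph{pure} for $a$ if it is contained in $I_a$ or disjoint from $I_a$, and \emph{mixed} otherwise. Singletons are pure, so the maximal pure intervals for $a$ partition $\{0,\dots,2^L-1\}$.

A mixed interval contains two consecutive integers of which exactly one lies in $I_a$. There are at most two such pairs, so at most $2L$ intervals are mixed for $a$. The parent of a mixed interval is mixed. Hence there are at most $2L+1$ maximal pure intervals for $a$.

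For each dyadic interval $J$, let $A_J^{\rm in}$ be the set of all $a$ for which $J$ is a maximal pure interval contained in $I_a$. Let $A_J^{\rm out}$ be the set of all $a$ for which $J$ is a maximal pure interval disjoint from $I_a$. Let $B_J=\{b:p_b\in J\}$. We take the nonempty rectangles among $A_J^{\rm in}\times B_J$ and $A_J^{\rm out}\times B_J$. A pair $(a,b)$ lies in exactly one of them, given by the maximal pure interval for $a$ that contains $p_b$. The test is true on rectangles of the first kind and false on those of the second.

Each $a$ lies in at most $2L+1$ of the sets $A_r$, and each $b$ lies in at most $2(L+1)$ of the sets $B_r$. By the Cauchy--Schwarz inequality,
\[
\sum_r\sqrt{|A_r|\,|B_r|}\le\Bigl(\sum_r|A_r|\Bigr)^{1/2}\Bigl(\sum_r|B_r|\Bigr)^{1/2}\le\gamma\sqrt{|A|\,|B|}.\qedhere
\]
\end{proof}

\subsection{Algorithm and Analysis}

\subsubsection{Algorithm}\label{sec:algorithm}

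We build families $\cB_0,\dots,\cB_k$ of boxes, where every box in $\cB_\lambda$ is $\lambda$-safe. We start with $\cB_0=\{E^k\}$. In round $\lambda=1,\dots,k$, we process each box $\bA\in\cB_{\lambda-1}$ as follows.

\begin{itemize}
\item \textbf{Compute the structure.} For $U=U(\bA)$, find the arborescences $T_1,\dots,T_\lambda$, the critical arcs, the sets $M(e)$, and the orders $\pi_j$ of Section~\ref{sec:structure}. These stay fixed while $\bA$ is processed.

\item \textbf{Split by color.} Partition each $A_i$ into its non-critical arcs and its critical arcs of each color. Replace $\bA$ by all products of nonempty parts. In each resulting box, every coordinate is either non-critical or has a single color.

\item \textbf{Split by pairs.} Go through the ordered pairs $(i,i')$ of distinct coordinates. For each pair, consider every current box $\bB=B_1\times\dots\times B_k$ in which $B_i$ and $B_{i'}$ are both critical, and let $j$ be the color of $B_i$. Apply Lemma~\ref{l:rect} to $B_i\times B_{i'}$, with intervals $I_e=\pi_j(M(e))$ and points $p_{e'}=\pi_j(\tail(e'))$. Replace $\bB$ by one box per rectangle, leaving the other coordinates unchanged.

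\item \textbf{Discard.} Add to $\cB_\lambda$ those resulting boxes that are $\lambda$-safe, and discard the others.
\end{itemize}

After round $k$, we apply Lemma~\ref{l:trees} with $\lambda=k+1$ to the support of each box in $\cB_k$. The output $\cT$ consists of all the arborescences so obtained, together with one arbitrary arborescence.

\subsubsection{Analysis}

We first show that discarding loses no survivable tuple.

\begin{lemma}\label{l:keep}
For $0\le\lambda\le k$, every survivable tuple lies in some box of $\cB_\lambda$.
\end{lemma}
\begin{proof}
This is clear for $\lambda=0$. Let $f=(f_1,\dots,f_k)$ be survivable, and suppose that $f\in\bA\in\cB_{\lambda-1}$. The splitting steps partition $\bA$, so $f$ lies in one of the resulting boxes $\bB$. We must show that $\bB$ is $\lambda$-safe.

Suppose that it is not. Since $U(\bB)\subseteq U(\bA)$ and $\bA$ is $(\lambda-1)$-safe, $U(\bB)$ contains a cut $\delta^+(X)$ with exactly $\lambda$ arcs. The set $X$ is tight with respect to $U(\bA)$. By Lemma~\ref{l:tight}(b), this cut is $\{e_1,\dots,e_\lambda\}$, where $e_j$ is critical of color $j$. Choose coordinates $i_j$ with $e_j\in B_{i_j}$. After the split by color, every arc of $B_{i_j}$ is critical of color $j$. In particular, the coordinates $i_1,\dots,i_\lambda$ are distinct, and $f_{i_j}$ is critical of color $j$.

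Let $j\ne l$. By Theorem~\ref{t:structure}(1), $\tail(e_j)\in M(e_l)$. The split for the pair $(i_l,i_j)$ made the truth value of ``$\tail(e')\in M(e)$'' constant over $(e,e')\in B_{i_l}\times B_{i_j}$, and later splits only shrink these sets. Therefore $\tail(f_{i_j})\in M(f_{i_l})$. By Theorem~\ref{t:structure}(1) again, $\{f_{i_1},\dots,f_{i_\lambda}\}$ is a cut. This contradicts the survivability of $f$.
\end{proof}

Next we bound the number of boxes.

\begin{lemma}\label{l:weight}
In each round, the total weight grows by a factor of at most $(k+1)^k\gamma^{k(k-1)}$, even before any box is discarded.
\end{lemma}
\begin{proof}
The split by color replaces a box by at most $(\lambda+1)^k\le(k+1)^k$ boxes, none of larger weight. Now consider a split of a box $\bB$ for a pair $(i,i')$. Each of $B_i$ and $B_{i'}$ is contained in an arborescence, so it has fewer than $n$ arcs. These two coordinates therefore contribute exactly $\sqrt{|B_i|\,|B_{i'}|}$ to $w(\bB)$, and likewise in each new box. By Lemma~\ref{l:rect}, the new boxes have total weight at most $\gamma\, w(\bB)$. There are $k(k-1)$ ordered pairs.
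\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
The empty set is disjoint from every member of $\cT$. Let $F$ be a nonempty survivable set of at most $k$ arcs. By Lemma~\ref{l:keep}, $F\subseteq U(\bB)$ for some $\bB\in\cB_k$. Each arc of $F$ lies in at most one of the $k+1$ arborescences chosen for $\bB$, so one of them avoids $F$. Thus $\cT$ is a $k$-cover.

Every box has weight at least $1$, and $w(E^k)\le n^{k/2}$. By Lemma~\ref{l:weight}, the number of boxes at any time is at most
\[
Q=n^{k/2}(k+1)^{k^2}\gamma^{k^3-k^2}.
\]
Using $k+1\le2^k$ and $k+2\le\gamma^{k^2}$, we obtain
\[
|\cT|\le(k+1)Q+1\le(k+2)Q\le n^{k/2}(2\gamma)^{k^3},
\]
which is the stated bound.

For fixed $k$, the number $Q$ is polynomial in $n$, so it remains to process one box in polynomial time. The arborescences come from Theorem~\ref{t:edmonds}. For an arc $e$ with $\tail(e)\neq t$, compute a maximum flow in $G_U$ from $\tail(e)$ to $\{\head(e),t\}$. The arc is critical exactly when the flow has value $\lambda$, and then $M(e)$ is the largest source side of a minimum cut. To test whether a box is $\lambda$-safe, take $\lambda+1$ copies of each arc outside its support, and check that every vertex has $\lambda+1$ arc-disjoint paths to $t$. The remaining steps are clearly polynomial.
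\end{proof}

Finally, we turn a cover into a routing scheme by trying its members in turn.

\begin{proof}[Proof of Theorem~\ref{t:half}]
Let $G$ be arbitrary, and let $G_t$ be the subgraph induced by the vertices that can reach $t$. We may assume that $G_t$ has at least two vertices. Let $T^1,\dots,T^N$ be the $k$-cover of $G_t$ from Theorem~\ref{t:cover}. The header is an index $i\in[N]$, initially $1$. A router $v\ne t$ increases $i$ until the arc of $T^i$ leaving $v$ has not failed, and then forwards the packet along that arc. This takes $\lceil\log N\rceil$ bits, which is within the stated bound.

Let $F$ be admissible for $(s,t)$ with $|F|\le k$, and let $R$ be the set of vertices reachable from $s$ in $G-F$. Then $t\in R\subseteq V(G_t)$, and the packet never leaves $R$. Let $F'$ consist of the arcs of $F$ that belong to $G_t$ and have their tail in $R$.

We claim that $F'$ is survivable in $G_t$. From any vertex of $G_t$, follow a path to $t$ until it first meets $R$. This part uses no arc of $F'$. By admissibility, we can continue from there to $t$ in $G-F$, and such a path stays in $G_t$. This proves the claim.

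Some $T^{i^*}$ therefore avoids $F'$, so no arc of $T^{i^*}$ with its tail in $R$ has failed. It follows that the header never exceeds $i^*$. While the header is constant, the packet follows one arborescence, and so it makes fewer than $n$ hops. Hence it reaches $t$ within $nN$ hops.
\end{proof}

\appendix

\section{Lower Bounds}\label{app:lower}

Part (a) below is the construction of Harada et al.~\cite{HKKT26}, with slightly different rounding. We include it for completeness, and because it also bounds the size of covers. Part (b) applies the same argument, which appears already in~\cite{KKI26}, to a layered graph. For $k\ge2n$ it raises the constant in their bound $(n-1)/4$ to $(\log 3)/3\approx0.528$.

\begin{theorem}\label{t:lower}
\leavevmode
\begin{enumerate}[(a)]
\item Let $k\ge2$, $q=\lfloor k/2\rfloor$ and $\ell=\lfloor(n-2)/(3q)\rfloor\ge1$. Then $H(n,k)\ge q\log\ell$, and some digraph on $n$ vertices has no $k$-cover with fewer than $\ell^q$ members.
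\item If $n\ge6$ and $k\ge2n$, then $H(n,k)\ge(\lfloor n/3\rfloor-1)\log3$.
\end{enumerate}
\end{theorem}

Both parts follow from one lemma.

\begin{lemma}\label{l:forced}
Suppose that $s$ has a single outgoing arc and that $G-s$ is acyclic. Let $\cP$ be a set of $s$--$t$ paths. Suppose that for each $P\in\cP$ there is a survivable set $F_P$ of at most $k$ arcs such that $P$ is the only $s$--$t$ path in $G-F_P$, and no arc of $F_P$ has its tail on $P$. Then every $k$-resilient scheme has at least $|\cP|$ headers, and every $k$-cover has at least $|\cP|$ members.
\end{lemma}
\begin{proof}
A survivable set is admissible, so the packet is delivered when $F_P$ fails. After leaving $s$ for the last time, it walks to $t$ in an acyclic graph, so it follows $P$. Let $h_P$ be its header as it makes this last departure from $s$. Suppose that $h_P=h_{P'}$. In both executions the packet leaves $s$ on the same arc with the same header, and it then meets only routers that see no failure. By induction it traverses the same arcs with the same headers, so $P=P'$.

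For covers, an arborescence that avoids $F_P$ contains $P$, and an arborescence contains only one $s$--$t$ path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
In both constructions, any leftover vertices get a single arc to $t$ and play no further role.

For (a), a \emph{ladder} consists of two directed paths $a_1,\dots,a_{2\ell}$ and $b_1,\dots,b_\ell$, together with the rungs $(a_{2j-1},b_j)$ for $j\in[\ell]$. Take $q$ ladders. Add an arc from $s$ to $a_1$ in the first ladder, from $b_\ell$ in each ladder to $a_1$ in the next, and from $b_\ell$ in the last ladder to $t$. Also add an arc from every ladder vertex to $s$.

Choose an index $j$ independently in each ladder. Fail $(a_{2j},a_{2j+1})$ if $j<\ell$, and fail $(b_{j-1},b_j)$ if $j>1$. The only surviving $s$--$t$ path crosses this ladder along $a_1,\dots,a_{2j-1},b_j,\dots,b_\ell$, and so avoids both $a_{2j}$ and $b_{j-1}$. At most $2q\le k$ arcs fail. They form a survivable set, because every ladder vertex keeps its arc to $s$. Lemma~\ref{l:forced} applies with $|\cP|=\ell^q$.

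For (b), take vertices $s,s',t$ and $m=\lfloor n/3\rfloor-1$ layers of three vertices each. Add the arc $(s,s')$, and all arcs from $s'$ to the first layer, from each layer to the next, and from the last layer to $t$. Also add an arc from every layer vertex to $s$. Choose one vertex in each layer. At every unchosen layer vertex, fail all outgoing arcs except the arc to $s$. These at most $6m\le2n$ arcs form a survivable set, and the only surviving $s$--$t$ path runs through the chosen vertices. Lemma~\ref{l:forced} applies with $|\cP|=3^m$.
\end{proof}

\section{Succinct Rules for Theorem~\ref{t:linear}}\label{app:succinct}

The universal sequence of Lemma~\ref{l:universal} has exponential length. Routers need not store it if we allow a slightly larger header.

\begin{theorem}
For every $n\geq 2$ there is a scheme with $2n+O(\log n)$ header bits that tolerates any number of failures, in which each router runs a polynomial-time algorithm with access to a fixed string of $O(n^3)$ bits. A uniformly random string has this property, simultaneously for all digraphs on $[n]$, with probability at least $1/2$.
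\end{theorem}
\begin{proof}
We use Nisan's generator~\cite{Nis92}. For $N\le2^S$, it maps a seed of $O(S\log N)$ bits to $N$ blocks of $S$ bits, and any given block can be computed in time polynomial in $S$. Consider any branching program of width at most $2^S$ that reads the blocks once, in order, one block per step. Its acceptance probability on the output of the generator differs by at most $2^{-S}$ from its acceptance probability on uniform blocks.

Take $S=n^2+3$ and $N=n^22^n$, and let $P_i$ be the set encoded by the first $n$ bits of block $i$. For a fixed instance, running the sequence is a branching program of this kind. Its state between attempts is the current vertex, with $t$ as an absorbing accepting state. By~\eqref{eq:fail}, it rejects the generated sequence with probability at most $e^{-n^2}+2^{-n^2-3}$. Summing over at most $2^{n^2}$ instances gives less than $0.3+1/8<1/2$.

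So at least half of the seeds give a universal sequence. We use the rule from Section~\ref{sec:linear}, writing $i$ in binary and $W$ as an $n$-bit vector, and computing $P_i$ from the seed when it is needed.

One change keeps the work per hop polynomial, since the loop in that rule could skip many sets at a single router. When an attempt fails at $v$, the router increases $i$ once, sets $W=P_i$, and forwards the packet along the surviving arc with the smallest head. Such an arc exists, because $v\ne t$ can reach $t$. The next attempt starts at the head of this arc. Its starting vertex is still reachable from $s$ and is still determined by the earlier sets. Hence~\eqref{eq:fail} and the branching program argument apply unchanged to the modified run.
\end{proof}

\end{document}
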